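\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\web}[1]{\begin{tikzpicture}[baseline=(current bounding box.center),scale=.6,thick]#1\end{tikzpicture}}
\newcommand{\wS}[2]{\draw (#1,#2)--++(0,1);}
\newcommand{\wI}[2]{\draw[shift={(#1,#2)}] (0,0)--(.5,.3)--(1,0) (.5,.3)--(.5,.7) (0,1)--(.5,.7)--(1,1);}
\newcommand{\wH}[2]{\draw[shift={(#1,#2)}] (0,0)--(0,1) (1,0)--(1,1) (0,.5)--(1,.5);}
\newcommand{\wY}[2]{\draw[shift={(#1,#2)}] (0,0)--(.5,.5)--(1,0) (.5,.5)--(.5,1);}
\newcommand{\wU}[2]{\draw[shift={(#1,#2)}] (0,0) .. controls (0,.5) and (1,.5) .. (1,0);}
\newcommand{\wC}[2]{\draw[shift={(#1,#2)}] (0,1) .. controls (0,.5) and (1,.5) .. (1,1);}

\begin{document}

\title[Single clasp expansions as products]
{Single clasp expansions in rank 2 as products}
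\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Kim found single clasp expansions of all Jones-Wenzl idempotents
for the quantum $\mathfrak{sl}(3)$, and of two families for the
quantum $\mathfrak{sp}(4)$. We give a short proof. Each expansion is
a product of webs on two strands, so it can be verified on three
strands.
\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomials can be computed from planar diagrams by
means of the Jones-Wenzl idempotents \cite{Jones, Wenzl}, which
project a tensor power of the vector representation of the quantum
$\mathfrak{sl}(2)$ onto its highest summand. Kuperberg extended this
calculus to the simple Lie algebras of rank $2$, where the diagrams
are \emph{webs} and the idempotents are \emph{clasps} \cite{Kup}.
Explicit $\mathfrak{sl}(3)$ clasps appear in \cite{OY} and
\cite[\S7]{Kup}. Recursions with three clasps in a term were studied
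later in \cite{Elias, MS, Bodish}.

A \emph{single clasp expansion} writes a clasp as a combination of
webs that contain one smaller clasp each. For $\mathfrak{sl}(2)$ it
is due to Frenkel and Khovanov \cite{FK}. The main theorem of Kim
\cite[Theorem 3.2]{Kim} gives one for the $\mathfrak{sl}(3)$ clasp of
weight $(a,b)$, and he also treats the $\mathfrak{sp}(4)$ clasps of
weights $(n,0)$ and $(0,n)$. He computes the dimension of a web
space, proves that his webs form a basis of it, and solves a linear
system in doubly indexed unknowns. In weight $(a,b)$ this leaves an
overall scalar, which takes a separate analysis of the reductions of
large webs \cite[\S6]{Kim}.

We reprove all of these expansions from one observation: each sum
factors as a product of webs on two adjacent strands. A cap or a
trivalent vertex placed on top of the product then interacts with
only two factors. For $\mathfrak{sl}(3)$ the whole computation is to
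resolve three squares and to use $[k]+[k+2]=[2][k+1]$. The scalar is
read off from the leading term of the product. We need no basis of a
web space, no linear system, no induction on the weight and no earlier
formula for a clasp.

Products of this kind come from the fusion procedure. They are known
for the symmetrizers of Hecke algebras \cite{Jimbo} and of
Birman-Murakami-Wenzl algebras; see \cite[\S3]{IMO}, where the latter
formula is credited to Isaev and derived with the Yang-Baxter
equation. Up to notation, these are our products in the weights
$(n,0)$ and $(0,n)$. An expansion in a basis of tangles is verified
in \cite{HS}, and mixed tensors at $q=1$ are treated by fusion in
\cite{BO}. Recognizing a clasp by what annihilates it is the method
of \cite{Wenzl, OY, Kup}, and our local reductions of webs are the
ones behind Kim's equations. What we add is the product for the
weight $(a,b)$, the fact that the products multiply out to Kim's
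sums, and the resulting local proof.

Section~\ref{back} fixes notation and states a standard lemma. The
main theorem is proved in section~\ref{sl3}, and the two
$\mathfrak{sp}(4)$ expansions are proved together in
section~\ref{sp4}. As an application, section~\ref{appl} recovers the
double clasp expansions. The lemma is proved in section~\ref{lemma}.

\section{Jones-Wenzl idempotents and background on webs}\label{back}

\subsection{Jones-Wenzl idempotents}

We work over $\mathbb{C}(q^{1/2})$ and put
$[k]=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$. The Jones-Wenzl
idempotents obey $p_{k+1}=p_k+u_kp_ke_kp_k$ with $u_k=[k]/[k+1]$. The
same coefficients govern $\mathfrak{sl}(3)$. They satisfy $u_0=0$ and
\begin{equation}\label{wenzl}
1-[2]u_{k+1}+u_ku_{k+1}=0\qquad(k\ge0).
\end{equation}

\subsection{Representations of $\mathfrak{sl}(3)$ and $\mathfrak{sp}(4)$}

Let $V(a,b)$ be the irreducible representation of highest weight
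$a\lambda_1+b\lambda_2$. The \emph{weight} of a tensor product of
fundamental representations is the sum of their highest weights. The
irreducible representation of that highest weight occurs in it once
and is called the \emph{top summand}. All other summands are lower.
The following description of the top summand is well known.

\begin{lem}\label{top}
Let $M$ be $V(0,1)^{\otimes b}\otimes V(1,0)^{\otimes a}$ for
$\mathfrak{sl}(3)$, or a tensor power of one fundamental
representation for $\mathfrak{sp}(4)$. Let $N_k\subset M$ be obtained
by replacing the factors $k$ and $k+1$ by the top summand of their
product. Then $\bigcap_kN_k$ is the top summand of $M$.
\end{lem}

\subsection{Web spaces and clasps}

By \cite{Kup}, linear combinations of webs, modulo the relations
recalled in sections~\ref{sl3} and \ref{sp4}, are exactly the
equivariant maps between tensor products of fundamental
representations. The clasp is the projection onto the top summand.
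Hence it annihilates any web that factors through a product of lower
weight, and it absorbs the clasp on any set of consecutive strands.

The product $AB$ means $A$ on top of $B$, and $A^*$ is $A$ reflected
upside down. Strands are numbered from the left, and a subscript $k$
places a web on the strands $k,k+1$. We use the webs of
Figure~\ref{webs}. Their orientations are determined by the boundary
and are omitted.

\begin{figure}[ht]
\[
U=\web{\wU00}\,,\qquad Y=\web{\wY00}\,,\qquad
e=\web{\wU00\wC00}\,,\qquad I=\web{\wI00}\,,\qquad H=\web{\wH00}
\]
\caption{Webs on two strands.}\label{webs}
\end{figure}

Throughout, there are $n$ strands, and $Q$ is the clasp on the first
$n-1$ of them together with a straight last strand. For webs on three
consecutive strands, write $A\equiv B$ if $A-B$ vanishes when a clasp
is attached below the first two. Then
\begin{equation}\label{local}
\begin{gathered}
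ABQ=0\quad\text{if $A\equiv0$ lies on the strands $k,k+1,k+2$}\\
\text{and $B$ lies on the strands $k+2,\dots,n$,}
\end{gathered}
\end{equation}
because the clasp on the strands $k,k+1$ can be pulled out of $Q$ and
past $B$.

\section{Single clasp expansions for the quantum $\mathfrak{sl}(3)$}
\label{sl3}

An upward strand, written $+$, stands for $V(1,0)$, and a downward
strand, written $-$, for $V(0,1)$. The relations say that a circle is
$[3]$, that a bigon is $-[2]$ times a strand, and that a square is
the sum of its two smoothings, $H^2=1+e$. A product of two strands
has two summands. The top one is the kernel of $Y$ if the signs are
equal, and the kernel of $U$ if they are opposite.

Let $a\ge0$, $b\ge1$ and $n=a+b$. Let $P$ be the clasp on
$(-)^b(+)^a$, and take $Q$ on $(-)^{b-1}(+)^a(-)$, so that it
contains the clasp of weight $(a,b-1)$. The ends of a clasp are
reordered by attaching $H$'s. Thus $PH_b\cdots H_{n-1}$ is the
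\emph{non-segregated clasp} with bottom $(-)^{b-1}(+)^a(-)$ and top
$(-)^b(+)^a$. For example, if $a=b=1$, then $P=1-e/[3]$ and
$PH=H+u_2e$. In general, put
\[
C_k=\begin{cases}1+u_kI_k,&1\le k<b,\\ H_k+u_{k+1}e_k,&b\le k<n,\end{cases}
\]
and, for $1\le i\le b\le j\le n$,
\[
D_{i,j}=(I_i\cdots I_{b-1})(H_b\cdots H_{j-1})(e_j\cdots e_{n-1})\,Q.
\]
Empty products are $1$.

\begin{thm}\label{main}
For $a\ge0$ and $b\ge1$,
\[
PH_b\cdots H_{n-1}\;=\;C_1C_2\cdots C_{n-1}Q
\;=\;\sum_{i=1}^{b}\sum_{j=b}^{n}\frac{[i][j+1]}{[b][a+b+1]}\,D_{i,j}.
\]
\end{thm}

Kim draws these webs with the last bottom end bent up to the top.
Then $D_{i,j}$ becomes $(I_i\cdots I_{b-1})(I_jI_{j-1}\cdots
I_{b+1})U_b^*$ on top of the smaller clasp, and the two brackets fill
his boxes (1) and (2). His indices are $b+1-i$ and $j-b$. So the
equality of the outer terms is \cite[Theorem 3.2]{Kim}, and for $a=0$
it is \cite[Proposition 3.1]{Kim} with the arrows reversed.

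\begin{proof}
Let $Z=C_1\cdots C_{n-1}Q$ and multiply it out. We have $I_1\equiv0$
and $e_1H_2\equiv0$, since in both webs the first two bottom ends
meet at a vertex. By \eqref{local}, a monomial vanishes if a factor
$I_k$ is followed by $1$, or a factor $e_k$ by $H_{k+1}$. The other
monomials are the $D_{i,j}$, with coefficients
\[
(u_i\cdots u_{b-1})(u_{j+1}\cdots u_n)=\frac{[i]}{[b]}\cdot\frac{[j+1]}{[n+1]}.
\]
This is the second equality.

Next we show that a $Y$ or $U$ on any two adjacent top strands
annihilates $Z$. Each web of Figure~\ref{squares} has one square, and
resolving it gives
\[
Y_2I_1I_2=Y_2+e_1Y_1,\qquad Y_2H_1H_2=Y_2e_1e_2+Y_1,\qquad
U_2I_1H_2=U_2+U_1.
\]
In each case the last term is $\equiv0$. Removing a circle or a bigon
gives
\begin{gather*}
Ue=[3]U,\qquad UH=-[2]U,\qquad YI=-[2]Y,\\
Y_2H_1e_2=-[2]Y_2e_1e_2,\qquad U_2I_1e_2=-[2]U_2.
\end{gather*}
Therefore, for any scalars $x,y$,
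\begin{align}
Y_2(1+xI_1)(1+yI_2)&\equiv(1-[2]y+xy)\,Y_2,\label{dd}\\
Y_2(H_1+xe_1)(H_2+ye_2)&\equiv(1-[2]y+xy)\,Y_2e_1e_2,\label{uu}\\
U_2(1+xI_1)(H_2+ye_2)&\equiv(x-[2]+[3]y-[2]xy)\,U_2.\label{du}
\end{align}
By \eqref{wenzl}, the right sides of \eqref{dd} and \eqref{uu} vanish
when $x,y$ are consecutive terms of the sequence $u_k$. In \eqref{du}
take $x=u_{b-1}=[2]-1/u_b$ and $y=u_{b+1}$. Since $[3]=[2]^2-1$, the
coefficient is $-(1-[2]u_{b+1}+u_bu_{b+1})/u_b$, which is again zero.

Thus $T_{k+1}C_kC_{k+1}\equiv0$ for $1\le k\le n-2$, where $T$ is
whichever of $Y,U$ fits the signs. As $T_{k+1}$ commutes with
$C_1,\dots,C_{k-1}$, we get $T_{k+1}Z=0$ from \eqref{local}. For
$x=u_0=0$, both \eqref{dd} and \eqref{du} are equalities, and they
give $T_1C_1=0$. So $T_1Z=0$ as well, and $Z=PZ$ by Lemma~\ref{top}.

Finally, $P$ annihilates every monomial of $Z$ containing an $I$ or
an $e$, since such a monomial factors through a lower weight. Hence
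$Z=PH_b\cdots H_{n-1}Q$. The factor $Q$ can be dropped, because all
weights in the image of $1-Q$ are lower than $(a,b)$.
\end{proof}

\begin{figure}[ht]
\[
\web{\wS00\wI10\wI01\wS21\wS02\wY12}\qquad\qquad
\web{\wS00\wH10\wH01\wS21\wS02\wY12}\qquad\qquad
\web{\wS00\wH10\wI01\wS21\wS02\wU12}
\]
\caption{The webs $Y_2I_1I_2$, $Y_2H_1H_2$ and $U_2I_1H_2$.}
\label{squares}
\end{figure}

\section{Single clasp expansions for the quantum $\mathfrak{sp}(4)$}
\label{sp4}

Single and double strands stand for $V(1,0)$ and $V(0,1)$, and a
vertex joins two single strands to a double one. A circle has the
value $\delta$ in the table below. A monogon or triangle with single
sides is zero, and such a bigon is $-[2]^2$ times a double strand. On
two single strands, $I-e=H-1$, where the inner edges of $I$ and $H$
are double.

Fix one of the two kinds of strand. For single strands let
$X=(I-e)/[2]$. For double strands let $X$ be $[2]^{-2}$ times the
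square with four double legs. These are the tetravalent vertices of
\cite{Kim}, divided by $[2]$ and $[2]^2$, and they are invariant
under a quarter turn. We have $UX=\kappa U$ with $\kappa$ as in the
table. For single strands this is immediate, and it gives $UH=[5]U$.
A capped square is reduced by this last relation and one bigon.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
 &\delta&\kappa&s&f_k&g_k&\gamma\\ \hline
\text{single}&-[2][6]/[3]&[6]/[3]&q^{1/2}&[k]&[2k+2]/[k+1]&t\\
\text{double}&[5][6]/([2][3])&-[5]&q&[2k]/[2]&[2k+1]&1-t
\end{array}
\]
Here $t=s+s^{-1}$. We use the standard fact that the crossing
$\sigma=s+X+s^{-1}e$ has inverse $s^{-1}+X+se$ and satisfies the
braid relation; see \cite[\S4]{Kup}, and \cite[\S2]{IY} for this
normalization. Expanding $\sigma\sigma^{-1}=1$ gives
$X^2=-tX+\mu e$ with $\mu=2-\delta-t(t+\kappa)$. In both rows of the
table,
\begin{equation}\label{const}
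\mu-2=-\gamma g_0,\qquad t+\kappa=\gamma g_1,\qquad \delta=-\gamma g_2.
\end{equation}

In this section put $u_k=f_k/f_{k+1}$ and $r_k=g_k/g_{k+1}$. Both
$f_k$ and $g_k$ solve $h_k+h_{k+2}=th_{k+1}$, and $f_0=0$, $f_1=1$.
Hence
\begin{gather}
1-tu_{k+1}+u_ku_{k+1}=0=1-tr_{k+1}+r_kr_{k+1},\label{rec}\\
g_{k+l}=g_lf_{k+1}-g_{l-1}f_k\qquad(l\ge1).\label{add}
\end{gather}
For \eqref{add}, note that both sides solve the recurrence in $k$ and
agree at $k=0,1$. Put $C_k=1+u_k(X_k+r_ke_k)$.

\begin{thm}\label{spthm}
For $n\ge1$, the clasp $P$ on $n$ strands of the chosen kind is
\[
P=C_1\cdots C_{n-1}Q=\sum_{1\le i\le j\le n}\frac{f_ig_j}{f_ng_n}\,
(X_i\cdots X_{j-1})(e_j\cdots e_{n-1})\,Q.
\]
\end{thm}

With the last bottom end bent up, the web indexed by $i,j$ has an arc
from the $i$-th to the $(j+1)$-st top end through $j-i$ tetravalent
vertices. Kim's indices are $n-j$ and $n+1-i$, and his powers of
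$[2]$ come from the scaling of $X$. So the two cases are
\cite[Theorems 4.2 and 4.4]{Kim}.

\begin{proof}
Let $Z=C_1\cdots C_{n-1}Q$. Rotating $X$ gives $U_1X_2=U_2X_1$ and
$X_1e_2=X_2e_1e_2$. Since $X$ and $e$ factor through lower weights,
$X_1$, $e_1$ and $e_1X_2$ are all $\equiv0$. By \eqref{local} only
the displayed monomials survive in $Z$, and their coefficients are
$(u_i\cdots u_{n-1})(r_j\cdots r_{n-1})$. This proves the second
equality.

Let $Y$ now denote $X-(\kappa/\delta)e$, so that $Ye=0$ and $YX=-tY$.
It is nonzero, since $X$ is invariant under a quarter turn and $e$ is
not. A product of two strands has three nonisomorphic summands, so
$e$ and $Y$ are nonzero multiples of the projections onto the two
lower ones. The top summand is thus the common kernel of $U$ and $Y$.

For scalars $x,x',y,y'$, put
\begin{align*}
W&=\bigl(1+x(X_1+x'e_1)\bigr)\bigl(1+y(X_2+y'e_2)\bigr)\\
&\equiv1+y(X_2+y'e_2)+xy\,(X_1X_2+y'X_2e_1e_2+x'y'e_1e_2).
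\end{align*}
Then
\[
Y_2W\equiv(1-ty)Y_2+xy\,Y_2X_1X_2+xy(x'y'-ty')\,Y_2e_1e_2.
\]
If all four scalars are $s^{-1}$, then $W=s^{-2}\sigma_1\sigma_2$.
As $Y$ is a linear combination of $1,\sigma,\sigma^{-1}$, the braid
relation gives $Y_2\sigma_1\sigma_2=\sigma_1\sigma_2Y_1\equiv0$. This
special case therefore says that $Y_2X_1X_2\equiv Y_2+Y_2e_1e_2$. We
also have $U_2X_1X_2=U_1X_2^2\equiv\mu U_2$. For arbitrary scalars it
follows that
\begin{align*}
Y_2W&\equiv(1-ty+xy)\,Y_2+xy(1-ty'+x'y')\,Y_2e_1e_2,\\
U_2W&\equiv\bigl(1+y(\kappa+\delta y')+xy(\mu+\kappa y'+x'y')\bigr)U_2.
\end{align*}
Take $(x,x',y,y')=(u_k,r_k,u_{k+1},r_{k+1})$. The first right side
vanishes by \eqref{rec}. In the second, substitute $1=y(t-x)$ and
$x'y'=ty'-1$. By \eqref{const} and \eqref{add} the coefficient
becomes
\[
\gamma y\bigl((g_1-g_0x)-y'(g_2-g_1x)\bigr)
=\frac{\gamma y}{f_{k+1}}\,(g_{k+1}-r_{k+1}g_{k+2})=0.
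\]
For $k=0$ we have $x=0$, and the congruences are equalities. As in
Theorem~\ref{main}, every $U_k$ and $Y_k$ annihilates $Z$, so $Z=PZ$
by Lemma~\ref{top}. Since $PC_k=P=PQ$, we conclude that $Z=P$.
\end{proof}

\section{Applications to double clasp expansions}\label{appl}

A double clasp expansion is obtained by attaching $Q$ on top. For
$\mathfrak{sp}(4)$ we have $QC_k=Q$ when $k\le n-2$, which gives the
following.

\begin{cor}
In the notation of section~\ref{sp4}, for $n\ge2$,
\[
P=Q+\frac{f_{n-1}}{f_n}\,QX_{n-1}Q+\frac{f_{n-1}g_{n-1}}{f_ng_n}\,Qe_{n-1}Q.
\]
\end{cor}

These are \cite[Corollaries 4.3 and 4.5]{Kim}; in the latter, the
denominator $[2n+1][2]$ should read $[2n+1][2n]$. The next formula
becomes \cite[Theorem 3.3]{Kim} when the first $n-1$ strands are
reordered by $H$'s.

\begin{cor}
In the notation of section~\ref{sl3}, let $a,b\ge1$, $m=n-1$ and
$A_j=H_{b-1}\cdots H_{j-2}$. The clasp on $(-)^{b-1}(+)^a(-)$ is
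\[
Q+\frac{[b-1]}{[b]}\,QA_nI_mA_n^*Q-\frac{[a]}{[b][a+b+1]}\,Qe_mQ,
\]
where the middle term is absent if $b=1$.
\end{cor}

\begin{proof}
Two successive $H$'s cancel next to a clasp. So the required clasp is
$GPH_b\cdots H_m$ with $G=QH_m\cdots H_b$, and by Theorem~\ref{main}
it suffices to compute each $GD_{i,j}$. This is zero for $i\le b-2$,
as $I_i$ reaches $Q$. The top ends $k,k+1$ of $H_{k+1}e_k$ meet at a
vertex, so
\begin{equation}\label{fork}
QBH_m\cdots H_{k+1}e_k=0\qquad(k<m)
\end{equation}
for any web $B$ on the first $m$ strands.

For $i=b$, use $H^2=1+e$, $He=-[2]e$ and \eqref{fork}. They give
$GD_{b,n}=Q+Qe_mQ$, $GD_{b,m}=-[2]Qe_mQ$ and $GD_{b,j}=0$ for $j<m$.

For $i=b-1$, the isotopy $H_kI_{k-1}H_k=H_{k-1}I_kH_{k-1}$ gives
\[
GD_{b-1,j}=QA_j(H_m\cdots H_j)\,I_{j-1}\,(e_j\cdots e_m)A_j^*Q.
\]
For $j=n$ this is $QA_nI_mA_n^*Q$. For $j\le m$, resolve the square
$H_jI_{j-1}e_j=(1+e_{j-1})e_j$. The term with $e_{j-1}$ is annihilated
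by $QA_j$. By \eqref{fork} the other term vanishes unless $j=m$, when
it is $Qe_mQ$. The total coefficient of $Qe_mQ$ is
\[
1+\Bigl(\frac{[b-1]}{[b]}-[2]\Bigr)\frac{[n]}{[n+1]}
=\frac{[b][n+1]-[b+1][n]}{[b][n+1]}=-\frac{[a]}{[b][a+b+1]}.\qedhere
\]
\end{proof}

\section{The proof of Lemma~\ref{top}}\label{lemma}

The submodule $N=\bigcap_kN_k$ contains the tensor product of the
highest weight vectors, so it contains the top summand. It remains to
bound $\dim N$.

At $q^{1/2}=1$, the intersection is one of the following: the kernel
of the contraction on $\mathrm{Sym}^b(\mathbb{C}^3)^*\otimes
\mathrm{Sym}^a\mathbb{C}^3$; the space $\mathrm{Sym}^n\mathbb{C}^4$;
or the kernel of the contraction on $\mathrm{Sym}^n\mathbb{C}^5$, with
$\mathfrak{sp}(4)\cong\mathfrak{so}(5)$. Each of these is irreducible
\cite[Claim 13.4, Theorems 17.11 and 19.22]{FH}, and so has the
dimension of the top summand.

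Passing to generic $q$ cannot enlarge the intersection. Indeed,
choose monomials in the lowering generators that, applied to the
highest weight vector, give a basis of the classical top summand of
two factors. The same monomials give a basis of the quantum one, since
they stay independent and the dimensions agree. Thus $N_k$ is the
image of an injective matrix $B_k$ over $\mathbb{C}[q^{\pm1/2}]$,
whose value at $q^{1/2}=1$ is injective with the classical $N_k$ as
its image. Now $N$ is isomorphic to the space of solutions of
$B_1z_1=B_2z_2=\cdots$, and the generic rank of this system is at
least its rank at $q^{1/2}=1$. So $\dim N$ is at most the dimension
of the top summand. \qed

\begin{thebibliography}{99}

\bibitem{Bodish} E. Bodish, \emph{Triple clasp formulas for $C_2$
webs}, arXiv:2102.05186.

\bibitem{BO} D. V. Bulgakova and O. Ogievetsky, \emph{Fusion
procedure for the walled Brauer algebra}, arXiv:1911.10537.

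\bibitem{Elias} B. Elias, \emph{Light ladders and clasp conjectures},
arXiv:1510.06840.

\bibitem{FK} I. Frenkel and M. Khovanov, \emph{Canonical bases in
tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$},
Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{HS} I. Heckenberger and A. Sch\"uler, \emph{Symmetrizer and
antisymmetrizer of the Birman-Wenzl-Murakami algebras},
arXiv:math/0002170.

\bibitem{IMO} A. P. Isaev, A. I. Molev and O. V. Ogievetsky,
\emph{Idempotents for Birman-Murakami-Wenzl algebras and reflection
equation}, arXiv:1111.2502.

\bibitem{IY} T. Ishibashi and W. Yuasa, \emph{Skein and cluster
algebras of unpunctured surfaces for $\mathfrak{sp}_4$},
arXiv:2207.01540.

\bibitem{Jimbo} M. Jimbo, \emph{A $q$-analogue of
$U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter
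equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent.
Math. \textbf{72} (1983), 1--25.

\bibitem{Kim} D. Kim, \emph{Jones-Wenzl idempotents for rank 2 simple
Lie algebras}, arXiv:math/0602504.

\bibitem{Kup} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras},
Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{MS} S. Martin and R. A. Spencer, \emph{Cell modules for type
$A$ webs}, arXiv:2210.09639.

\bibitem{OY} T. Ohtsuki and S. Yamada, \emph{Quantum $SU(3)$
invariant of 3-manifolds via linear skein theory}, J. Knot Theory
Ramifications \textbf{6} (1997), 373--404.

\bibitem{Wenzl} H. Wenzl, \emph{On sequences of projections}, C. R.
Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\end{thebibliography}

\end{document}
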